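\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Gh}{\widehat G}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[Quasi-reflections and maximal orders]{Quasi-reflections, Maximal Orders, and the Theorems of Auslander and Shephard--Todd--Chevalley}
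\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a noetherian connected graded, Auslander regular, Cohen--Macaulay algebra $A$, with generators in arbitrary degrees. We prove that $A\hash G$ is a maximal order if and only if $G$ contains no quasi-reflection. We then classify the quasi-reflections of $A$, provided that its right ideals satisfy an inequality of Bogomolov type. We verify the inequality for all iterated Ore extensions, and more generally for all algebras built from those of dimension at most three by Ore extensions, normal extensions and filtered deformations. For these algebras and every $G$, it follows that $A^G$ is regular exactly when $G$ is generated by quasi-reflections, that the Auslander map is an isomorphism exactly when $G$ contains none, and that $A^G$ is always a maximal order.
\end{abstract}

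\maketitle

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. When a finite group $G$ acts linearly on a polynomial ring $A$, the reflections in $G$ decide three basic questions. The skew group ring $A\hash G$ is a maximal order exactly when there are no reflections \cite{Ma}. The same condition decides whether the \emph{Auslander map} $A\hash G\to\End_{A^G}(A)$ is an isomorphism \cite{Au}. At the other extreme, $A^G$ is regular exactly when the reflections generate $G$. This paper studies the three statements for noncommutative $A$.

We call a connected graded algebra \emph{regular} if it is noetherian, Auslander regular and Cohen--Macaulay. Such algebras are Artin--Schelter (AS) regular, and we know of no noetherian AS regular algebra which is not regular in this sense. The generators may have any positive degrees. Following \cite{KKZ1}, a graded automorphism of finite order is a \emph{quasi-reflection} if its graded trace has a pole of order $\GKdim A-1$ at $t=1$. A finite group of graded automorphisms is \emph{small} if it contains no quasi-reflection.

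Crawford \cite{Cr1} proved that $A\hash G$ is a maximal order when $A^G$ is a quantum Kleinian singularity, by finding an Azumaya localisation in each case of the classification. Our first result settles the question in all dimensions and for all groups.

\begin{thm}[Theorem \ref{maxorder}]\label{intromax}
Let $G$ be a finite group of graded automorphisms of a regular algebra $A$. Then $A\hash G$ is a maximal order if and only if $G$ is small.
\end{thm}

As a consequence, Auslander's Theorem holds for every PBW deformation of $A\hash G$ when $G$ is small (Corollary \ref{deform}). The proof attaches prime ideals to each quasi-reflection, and these yield the next result, which is \cite[Conjecture 1.3]{LZ} for Auslander regular algebras.

\begin{cor}[Corollary \ref{hdet}]
A quasi-reflection of a regular algebra has nontrivial homological determinant.
\end{cor}

For the other two statements one needs to know what the quasi-reflections are. Kirkman, Kuzmanovich and Zhang determined them when $A$ has Hilbert series $(1-t)^{-d}$ \cite[Theorem 3.1]{KKZ1}. They proved the Shephard--Todd--Chevalley Theorem for abelian groups acting on such algebras, and for all groups acting on skew polynomial rings or on quantum $2\times2$ matrices \cite{KKZ2}. The theorem is conjectured for all AS regular algebras in \cite[Section 1]{Ki}, which also raises the possibility of further kinds of quasi-reflection. As for the Auslander map, Li and Zhu \cite[Corollary 3.9]{LZ} have shown that it is an isomorphism for small groups, following earlier work in \cite{CKWZ,BHZ,Cr2}. The converse was left open, already in dimension two, in \cite{Cr2}.

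We reduce these problems to a condition on $A$ in which no group appears. The Hilbert series of a nonzero graded right ideal $K$ determines a second Chern number $c_2(K)$. We say that $A$ has the \emph{Bogomolov property} if $c_2(K)\geqslant0$ for all $K$, with equality only if $K$ is principal up to codimension three; see Section \ref{bogsec}.

\begin{prop}[Proposition \ref{bog}]\label{introbog}
Regular algebras of dimension at most three have the Bogomolov property. Among regular algebras, the property passes to Ore extensions, normal extensions and filtered deformations.
\end{prop}

In particular it holds for every connected graded iterated Ore extension of $\Bbbk$. Examples are weighted skew polynomial rings, quantum matrices of any size, the algebras $U_q(\mathfrak n^+)$, and enveloping algebras of finite-dimensional positively graded Lie algebras. In the following theorems the group need not respect the way in which $A$ is built.

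\begin{thm}[Theorem \ref{classification}]\label{introclass}
Let $A$ be a regular algebra with the Bogomolov property, let $g$ be a quasi-reflection of order $r$, and put $R=A^{\langle g\rangle}$. Then one of the following holds:
\begin{enumerate}[{\normalfont(1)}]
\item $A=R\oplus zR\oplus\dots\oplus z^{r-1}R$, where $z$ is a homogeneous normal eigenvector of $g$; or
\item $r=4$ and $A=R\oplus uR\oplus vR\oplus u^2R$, where $u,v$ are homogeneous eigenvectors with eigenvalues $\pm\sqrt{-1}$, and $u^2=v^2$ is normal.
\end{enumerate}
\end{thm}

These are the analogues of the classical and mystic reflections of \cite{KKZ1}, so no new kind appears.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $A$ be a regular algebra with the Bogomolov property, and let $G$ be any finite group of graded automorphisms of $A$.
\begin{enumerate}[{\normalfont(1)}]
\item $A^G$ has finite global dimension if and only if $G$ is generated by quasi-reflections, and in this case $A^G$ is regular.
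\item The Auslander map is an isomorphism if and only if $G$ is small.
\item $A^G$ is a maximal order, and $\End_{A^G}(A)$ has the same global dimension as $A$.
\end{enumerate}
\end{thm}

We do not know whether every regular algebra has the Bogomolov property. So the conjecture in \cite{Ki} is proved here for the algebras of Proposition \ref{introbog}, but not in general. Theorem \ref{intromax} and its corollaries do not need the property.

\subsection{Organisation of this paper}
Section \ref{prelim} sets up dimension estimates and Euler characteristics, which take the place of localisation. Theorem \ref{intromax} is proved in Section \ref{maxsec}, and Section \ref{primesec} studies the primes attached to a quasi-reflection. Sections \ref{bogsec}, \ref{classsec} and \ref{mainsec} contain the proofs of Proposition \ref{introbog}, Theorem \ref{introclass} and Theorem \ref{intromain}, respectively.

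\section{Preliminaries}\label{prelim}

\subsection{Definitions, notation, and dimension estimates}
Unless we say otherwise, modules and ideals are graded, modules are finitely generated, and bimodules are finitely generated on both sides. We write $H_V$ for the Hilbert series of $V$, and $j(M)$ for the grade of a module $M$.

Fix a regular algebra $A$ of global dimension $d$. Thus, for left and right modules, every submodule of $\Ext^i_A(M,A)$ has grade at least $i$, and $j(M)+\GKdim M=d$ if $M\neq0$. The algebra $A$ is AS regular \cite[Theorem 6.3]{Le}, and it is a domain and a maximal order \cite[Theorem 2.10]{St}. Let $G$ be a finite group of graded automorphisms of $A$, and put
\[
T=A\hash G,\qquad e=\frac1{|G|}\sum_{h\in G}h.
\]
The ring $T$ is noetherian of global dimension $d$. It is Auslander and Cohen--Macaulay, since $\Ext^i_T(M,T)\cong\Ext^i_A(M,A)$. Unadorned $\otimes$, $\Hom$, $\Tor$ and $\Ext$ are over $T$, and $M^*=\Hom(M,T)$. Results about $T$ apply to $A$ on taking $G=1$.

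Put $t=\exp(-s)$ and let $s\to0^+$. For a series $F$, write $F=O_c$ if $F/H_A=O(s^c)$, and set
\[
m_c(F)=\lim_{s\to0^+}\frac{F}{s^cH_A}
\]
when the limit exists. For a graded vector space $V$, we write $\codim V\geqslant c$ if $H_V=O_c$, and $m_c(V)=m_c(H_V)$. If $M$ is a nonzero module then $H_M/H_A\in\mathbb Z[t^{\pm1}]$, and its order of vanishing at $t=1$ is
\[
c=\codim M=d-\GKdim M=j(M),
\]
by \cite[Corollary 2.2]{SZ}. In this case $m_c(M)$ is a positive integer. The zero module has infinite codimension. For a bimodule, these invariants do not depend on the side.

We use the following standard facts without comment. The codimension of a factor ring of $T$ is the least codimension of its prime factors. If $C$ is a prime factor of $T$, then its nonzero one-sided ideals have the same codimension as $C$, while torsion $C$-modules have larger codimension. The cokernel of $M\to M^{**}$ has codimension at least $2$. Hence a one-sided ideal $I$ is reflexive if $T/I$ has no nonzero submodule of codimension at least $2$.

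\begin{lem}\label{tor}
Let $N,N'$ be right $T$-modules and let $X$ be a left $T$-module. Then
\[
\codim\Ext^i(N',N)\geqslant\max\{i,\codim N'\},\qquad
\codim\Tor_i(N,X)\geqslant\max\{i,\codim N,\codim X\}.
\]
If $i\geqslant1$ and $N'$, respectively $X$, is reflexive, then the codimension is at least $3$.
\end{lem}
\begin{proof}
The space $\Tor_i(N,X)$ is a subquotient of a finite sum of shifts of $X$, and also of $N$. This gives two of the bounds. Finite projective resolutions of $N'$ and $X$ give spectral sequences
\[
\Tor_p(N,\Ext^q(N',T))\Rightarrow\Ext^{q-p}(N',N),\qquad
\Ext^p(\Ext^q(X,T),N)\Rightarrow\Tor_{q-p}(N,X).
\]
The module $\Ext^q(N',T)$ has codimension at least $q$, and it vanishes for $q<\codim N'$. So the first sequence gives the bound on $\Ext$. Applying that bound to the second sequence gives $\codim\Tor_i\geqslant i$. The last statement holds because reflexive modules are second syzygies.
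\end{proof}

\begin{lem}\label{bimod}
Let $C$ and $C'$ be prime factor rings of $T$ of codimension $1$ which are isomorphic as graded algebras.
\begin{enumerate}[{\normalfont(1)}]
\item If $C$ has Goldie rank $n$, then a left or right $C$-module of reduced rank $\ell$ has $m_1=\ell\,m_1(C)/n$.
\item If $X$ is a $(C,C')$-bimodule, then either $m_1(X)=0$ or $m_1(X)\geqslant m_1(C)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $m_1$ and reduced rank are additive and vanish on torsion modules. A $C$-module has a finite filtration whose factors are torsion modules or shifts of uniform one-sided ideals. Any two such ideals embed in one another up to shift, and (1) follows.

For (2), factor out the left torsion submodule and suppose that $X\neq0$, of left rank $\ell$. As $\codim X=1$, the right action of $C'$ is faithful. So $C'$ embeds in the endomorphism ring of $Q(C)\otimes_CX$, which is an $\ell\times\ell$ matrix ring over a division ring. By the Faith--Utumi Theorem, $C'$ contains a nilpotent element of index $n$. Hence $\ell\geqslant n$.
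\end{proof}

\subsection{Traces and Euler characteristics}
Let $\Tr_M(h)$ be the graded trace of $h\in G$ on a module $M$, where $h$ acts on a right module by $x\mapsto xh^{-1}$. The coefficients lie in a cyclotomic field, which we embed in $\mathbb C$. Note that $|\Tr_M(h)|\leqslant H_M$ for $0<t<1$. For a right module $N$ and a left module $X$, put
\[
\langle N,X\rangle=\sum_i(-1)^iH_{\Tor_i(N,X)}.
\]
Part (1) below is \cite[Theorem 2.3]{JiZ}.

\begin{lem}\label{euler}
Let $M,N,N',X$ be $T$-modules, with $N,N'$ right modules and $X$ a left module.
\begin{enumerate}[{\normalfont(1)}]
\item $\Tr_A(h)^{-1}$ is a polynomial, and $p_M(h)=\Tr_M(h)/\Tr_A(h)$ is a Laurent polynomial.
\item $\Tr_A(h)=O_1$ for $h\neq1$.
\item If $p\mapsto p^\dagger$ conjugates the coefficients and inverts $t$, then
\begin{align*}
\langle N,X\rangle&=\frac1{|G|}\sum_h\frac{\Tr_N(h)\Tr_X(h)}{\Tr_A(h)},\\
\sum_i(-1)^iH_{\Ext^i(N,N')}&=\frac1{|G|}\sum_hp_N(h)^\dagger\,p_{N'}(h)\Tr_A(h).
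\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Every module, including $\Bbbk$, has a finite resolution by modules induced from finite-dimensional graded representations of $G$. For an induced module, $p_M$ is the graded character of the representation, and (3) is the formula for the dimension of a space of invariants. So (1) and (3) follow by additivity.

For (2), take a homogeneous eigenvector $w\in A$ of $h$, with eigenvalue $\xi\neq1$ and degree $a$. Comparing the trace of $h$ on $A/wA$ with the Hilbert series gives $|(1-\xi t^a)\Tr_A(h)|\leqslant(1-t^a)H_A$.
\end{proof}

For $h\neq1$, put $\gamma_h=m_1(\Tr_A(h))$. Then $h$ is a quasi-reflection if $\gamma_h\neq0$, and otherwise $\Tr_A(h)=O_2$. The next proof begins with the trace argument of \cite[Theorem 3.7]{LZ}.

\begin{lem}\label{prime}
The ring $T$ is prime.
\end{lem}
\begin{proof}
The module $N=T/TeT$ has no invariants, so $H_N=-\sum_{h\neq1}\Tr_N(h)=O_1$. Thus $N$ is torsion over $A$, and $TeT$ contains a nonzero $a\in A$, which is regular in $T$. If $I$ is any nonzero ideal, then $0\neq aIa\subseteq TeIeT$, so $eIe\neq0$. The result follows because $eTe\cong A^G$ is a domain.
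\end{proof}

\section{Skew group rings which are maximal orders}\label{maxsec}

This section proves Theorem \ref{intromax}. The main step produces a two-sided ideal from a quasi-reflection, although $A$ need not satisfy a polynomial identity.

\begin{prop}\label{exists}
Let $g\in G$ be a quasi-reflection. Then $T$ has a prime ideal $P$ such that the right module $C=T/P$ satisfies
\[
\codim C=1,\qquad m_1(\Tr_C(g))\neq0,\qquad\text{and}\qquad\codim P/P^2\geqslant2.
\]
\end{prop}
\begin{proof}
In this proof, modules are right modules of codimension at least $1$. For such a module $N$, let $y_N(h)$ be the value of $p_N(h)$ at $t=1$, so that $y_N(1)=0$. By Lemmas \ref{tor} and \ref{euler},
\begin{equation}\label{pairing}
(N,N'):=m_1\big(H_{\Hom(N,N')}-H_{\Ext^1(N,N')}\big)=\frac1{|G|}\sum_{h\neq1}\gamma_h\,\overline{y_N(h)}\,y_{N'}(h).
\end{equation}
If $\codim N\geqslant2$, then $\Tr_N(h)=O_2$, so $y_N$ vanishes on quasi-reflections.

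\emph{Step 1: the $y_N$ span the class functions which vanish at $1$.} Let $h\neq1$, and let $w\in A$ be a homogeneous eigenvector for $\langle h\rangle$ with character $\theta\neq1$. Twisting $A/wA$ by a character $\psi$ gives an $A\hash\langle h\rangle$-module with $y=\psi(1-\theta)$. The indicator function of $h$ is a linear combination of these functions. Now induce to $T$.

\emph{Step 2: two critical modules.} Call a module of codimension $1$ \emph{critical} if all its nonzero submodules have the same value of $m_1$ and the same annihilator. The annihilator is then prime, and a nonzero homogeneous map between critical modules is injective. A nonzero module contains either a nonzero submodule of codimension at least $2$ or a critical submodule: first minimise $m_1$, then maximise the annihilator. So every module has a finite filtration with factors of these two kinds.

By Step 1, there is a critical module $Y$ with $y_Y(g)\neq0$, and a module $N'$ such that the real number $(Y,N')$ is nonzero. The module $N'\otimes_AT$ has $y=0$ and contains $N'$ as a direct summand. Replacing $N'$ by a complement if necessary, we may assume that $(Y,N')>0$. Hence there is a critical module $Y'$ with $\varepsilon=(Y,Y')>0$. By (\ref{pairing}), the space $V=\Hom(Y,Y')$ satisfies $\liminf H_V/(sH_A)\geqslant\varepsilon$.

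\emph{Step 3: the annihilator of $Y$ has codimension $1$.} Let $x_1,\dots,x_n\in Y$ be homogeneous elements such that the right ideals $I_j=\ann(x_1,\dots,x_j)$ strictly decrease, where $I_0=T$. After suitable shifts,
\[
V^n\longrightarrow Y',\qquad(f_1,\dots,f_n)\longmapsto\sum_if_i(x_i)
\]
is a graded linear map. It is injective. Indeed, suppose that a homogeneous tuple maps to zero and that $f_j$ is its last nonzero entry. Multiplying by $I_{j-1}$ gives $f_j(x_jI_{j-1})=0$, whereas $f_j$ is injective and $x_jI_{j-1}\neq0$.

Therefore $n\varepsilon\leqslant m_1(Y')$. Take $n$ maximal, so that $I_n$ is the prime ideal $P=\ann Y$. Then $C=T/P$ has a filtration whose $n$ factors are shifts of nonzero submodules of $Y$. Thus $\codim C=1$, and $y_C=ny_Y$ on quasi-reflections. In particular, $m_1(\Tr_C(g))=\gamma_gy_C(g)\neq0$.

\emph{Step 4: the module $Z=P/P^2$.} A shift of $Y$ embeds in $Y'$, so $y_Y$ and $y_{Y'}$ agree on quasi-reflections. Hence $(C,C)=n^2\varepsilon>0$. Now $\Hom(C,C)=C$, and $\Ext^1(C,C)=\Hom_C(Z,C)$ has the same reduced rank as $Z$. By Lemma \ref{bimod}(1), $m_1(Z)<m_1(C)$. So $m_1(Z)=0$ by Lemma \ref{bimod}(2).
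\end{proof}

\begin{thm}\label{maxorder}
The ring $T$ is a maximal order if and only if $G$ is small.
\end{thm}
\begin{proof}
$(\Rightarrow)$ Suppose that $G$ is not small, and take $P$ as in Proposition \ref{exists}. Identify $P^*$ with $\{q\in Q(T)\mid qP\subseteq T\}$. Since $j(T/P)=1$, we have $P^*\supsetneq T$. Since $j(P/P^2)\geqslant2$, we have $P^*P^*\subseteq(P^2)^*=P^*$. So $P^*$ is a strictly larger order with $P^*P\subseteq T$, and $T$ is not maximal.

$(\Leftarrow)$ Let $G$ be small. By \cite[Proposition 5.1.4]{MR} and symmetry, it is enough to show that $q\in T$ whenever $q\in Q(T)$ and $qI\subseteq I$ for a nonzero ideal $I$, not necessarily graded. Write $q=a^{-1}b$ with $0\neq a\in A$ and $b\in T$.

Suppose first that $I$ is graded and that $a,b$ are homogeneous. Put $N=T+qT$ and $Y=N/T$, and assume that $Y\neq0$. As $Y$ is torsion and $N$ is torsionfree, the extension $0\to T\to N\to Y\to0$ does not split. So $\codim Y=j(Y)=1$.

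Since $NI=I$, we have $Y\otimes T/I=Y$, and the map $T/I\to N\otimes T/I$ is injective. Hence $\Tor_1(Y,T/I)$ is a quotient of $\Tor_1(N,T/I)$, which is a shift of $\Tor_2(T/aN,T/I)$. Lemma \ref{tor} now gives
\[
\langle Y,T/I\rangle=H_Y+O_2.
\]
On the other hand, every term $p_Y(h)p_{T/I}(h)\Tr_A(h)$ in Lemma \ref{euler}(3) is $O_2$. For $h=1$ this is because both modules have positive codimension, and for $h\neq1$ it is because $G$ is small. This contradicts $\codim Y=1$.

In general, let $\bar a,\bar b$ be the highest degree components of $a,b$, and let $\bar I$ be the ideal spanned by the highest degree components of elements of $I$. As $bI\subseteq aI$ and $\bar a$ is regular, we have $\bar b\bar I\subseteq\bar a\bar I$. So $c=\bar a^{-1}\bar b\in T$ by the graded case. Then $q-c=a^{-1}(b-ac)$ also multiplies $I$ into itself, and we conclude by induction on the degree of $b$.
\end{proof}

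By a \emph{PBW deformation} of $T$ we mean an $\mathbb N$-filtered algebra $D$ with $\gr D\cong T$. Such an algebra contains $\Bbbk G$.

\begin{cor}\label{deform}
If $G$ is small and $D$ is a PBW deformation of $T$, then $D$ and $eDe$ are maximal orders, and $D\cong\End_{eDe}(De)$ by left multiplication. In particular, $A^G$ is a maximal order.
\end{cor}
\begin{proof}
The ring $D$ is a prime noetherian maximal order by Lemma \ref{prime}, Theorem \ref{maxorder} and \cite[Theorem 5]{VV}. For any nonzero idempotent $e$ of such a ring, $eDe$ is a maximal order and $D=\End_{eDe}(De)$; see \cite[proof of Corollary 6.2, and Lemma 7.1]{Cr1}.
\end{proof}

\begin{example}
Let $G$ be generated by the automorphism which interchanges $u$ and $v$. Its trace is $(1+t^2)^{-1}$ on $\Bbbk_{-1}[u,v]$ and $(1-t^2)^{-1}$ on $\Bbbk[u,v]$. So $\Bbbk_{-1}[u,v]\hash G$ is a maximal order, which is case (ii) of \cite{Cr1}, while $\Bbbk[u,v]\hash G$ is not.
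\end{example}

\section{The primes attached to a quasi-reflection}\label{primesec}

In this section, $G=\langle g\rangle$ is generated by a quasi-reflection of order $r$, and $P$ and $C$ are as in Proposition \ref{exists}. We show that the translates of $P$ form cycles, like the idempotent maximal ideals of a hereditary order \cite{ER}, and that the members of one cycle do not meet in codimension two.

The character group $\Gh$ acts on $T$ by $(ah)^\chi=\chi(h)ah$. The primitive idempotents $e_\psi$ of $\Bbbk G$, indexed so that $he_\psi=\psi(h)e_\psi$, satisfy $e_\psi^\chi=e_{\psi\chi^{-1}}$. Put
\[
P_\chi=P^\chi,\qquad C_\chi=T/P_\chi,\qquad\delta_\chi=m_1(eC_\chi),\qquad\delta=m_1(C)=\sum_\chi\delta_\chi.
\]
Let $\alpha(h)$ and $\beta(h)$ be the traces of $h$ on $C$ as a right and as a left module. The corresponding traces on $C_\chi$ are $\chi(h)\alpha(h)$ and $\chi(h)^{-1}\beta(h)$. By Lemma \ref{euler},
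\begin{equation}\label{fourier}
\langle C_\chi,C_{\chi\theta}\rangle=\frac1r\sum_h\theta(h)^{-1}E(h),\qquad\text{where }E(h)=\frac{\alpha(h)\beta(h)}{\Tr_A(h)}.
\end{equation}
Put $a(h)=m_1(\alpha(h))$. Lemma \ref{bimod}(1) gives $m_1(e_\psi C)=m_1(Ce_\psi)$, and so $m_1(\beta(h))=\overline{a(h)}$. Since $a(g)\neq0$, the $r$ primes $P_\chi$ are distinct.

\begin{lem}\label{links}
There is a character $\nu$ with $\nu(g)\neq1$ and the following properties.
\begin{enumerate}[{\normalfont(1)}]
\item $\Tor_1(C_\chi,C_\psi)=(P_\chi\cap P_\psi)/P_\chi P_\psi$ has codimension at least $2$ unless $\psi=\chi\nu$.
\item If $\nu(h)\neq1$, then $h$ is a quasi-reflection and $\gamma_h\,\delta\,(1-\nu(h))=|a(h)|^2$.
\item If $\nu(h)=1$ and $h\neq1$, then $a(h)=0$. Consequently the sum of the $\delta_\chi$ over a coset of $\langle\nu\rangle$ is independent of the coset.
\end{enumerate}
\end{lem}
\begin{proof}
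Summing (\ref{fourier}) over $\theta$ gives $E(1)=H_C^2/H_A=O_2$. By Lemma \ref{tor},
\[
\sum_\psi m_1(\Tor_1(C_\chi,C_\psi))=\sum_\psi m_1(T/(P_\chi+P_\psi))=\delta.
\]
By Lemma \ref{bimod}(2), exactly one term on the left is nonzero, say the one with $\psi=\chi\nu$. The action of $\Gh$ shows that $\nu$ does not depend on $\chi$. This proves (1).

Fourier inversion in (\ref{fourier}) now gives $m_1(E(h))=\delta(1-\nu(h))$. Let $h\neq1$. If $h$ is a quasi-reflection, then $m_1(E(h))=|a(h)|^2/\gamma_h$. If it is not, then $m_1(E(h))=a(h)=0$ by Lemma \ref{euler}(1). This proves (2) and the first part of (3), and hence $\nu(g)\neq1$. Finally, sum the identity $\delta_\chi=r^{-1}\sum_h\chi(h)^{-1}\overline{a(h)}$ over a coset: only $h=1$ contributes.
\end{proof}

\begin{cor}\label{hdet}
We have $\hdet g=\nu(g)\neq1$.
\end{cor}
\begin{proof}
By \cite[Lemma 2.6]{JoZ}, the polynomial $\Tr_A(g)^{-1}$ has leading coefficient $(-1)^d\hdet g$, which is a root of unity. It has constant term $1$ and no zero in the open unit disc. Hence it equals $(1-t)^{d-1}\prod_i(1-\zeta_it)$, where $|\zeta_i|=1$, $\zeta_i\neq1$ and $\prod_i(-\zeta_i)=-\hdet g$. So $\gamma_g^{-1}$ is a real multiple of $\prod_i(1-\zeta_i)$, and $\overline{\gamma_g}/\gamma_g=-\hdet g$. By Lemma \ref{links}(2), the same ratio equals $-\nu(g)$.
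\end{proof}

We call the cosets of $\langle\nu\rangle$ in $\Gh$ \emph{cycles}. From here on we neglect codimension three. For ideals, write $I\equiv I'$ if $\codim\,(I+I')/(I\cap I')\geqslant3$. For modules, bimodules or bounded complexes of them, write $X\simeq X'$ if they become isomorphic on inverting the morphisms whose cones have homology of codimension at least $3$. By Lemma \ref{tor}, these relations respect sums and products of ideals, and derived tensor products with bimodules. For a nonempty subset $S\subseteq\Gh$, put
\[
P_S=\bigcap_{\chi\in S}P_\chi.
\]
This ideal is reflexive on both sides, since $T/P_S$ embeds in $\bigoplus_{\chi\in S}C_\chi$.

\begin{lem}\label{products}
Let $I$ be a product of ideals of the form $P_S$. If $I'\supseteq I$ is an ideal with $\codim I'/I\geqslant2$, then $I\equiv I'$.
\end{lem}
\begin{proof}
Call a right module $N$ \emph{almost reflexive} if the kernel and cokernel of $N\to N^{**}$ have codimension at least $3$. This property is invariant under $\simeq$. By Lemma \ref{tor}, the functor $-\otimes P_S$ is exact up to $\simeq$.

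If $N$ is reflexive, it is the kernel of a map $F_0\to F_1$ of free modules. Then $N\otimes P_S\simeq\ker(F_0\otimes P_S\to F_1\otimes P_S)$, and the kernel of a map between reflexive modules is reflexive. So $-\otimes P_S$ preserves almost reflexive modules. For a right ideal $N$ we have $N\otimes P_S\simeq NP_S$, and by induction $I$ is almost reflexive. As $j(I'/I)\geqslant2$, we have $I\subseteq I'\subseteq I^{**}$, and the result follows.
\end{proof}

Lemmas \ref{tor}, \ref{links}(1) and \ref{products} show that
\begin{equation}\label{commute}
P_\chi P_\psi\equiv P_\chi\cap P_\psi\quad\text{and}\quad C_\chi\Lt C_\psi\simeq T/(P_\chi+P_\psi)\qquad\text{for }\psi\neq\chi\nu.
\end{equation}
This includes the case $\psi=\chi$.

\begin{prop}\label{disjoint}
If $\chi\neq\psi$ lie in the same cycle, then $P_\chi+P_\psi\equiv T$.
\end{prop}
\begin{proof}
Call a product $Q_1\cdots Q_k$ of distinct primes $P_\phi$ \emph{admissible} if it omits exactly one member of each cycle, and if $P_\phi$ precedes $P_{\phi\nu}$ whenever both occur. For $i\leqslant j$, (\ref{commute}) gives $Q_jQ_i\equiv Q_j\cap Q_i\supseteq Q_iQ_j$. Sorting the factors, we find that, up to $\equiv$,
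\[
(Q_1\cdots Q_k)^2\supseteq Q_1^2\cdots Q_k^2\equiv Q_1\cdots Q_k.
\]
So the sum $I$ of all admissible products satisfies $I^2\equiv I$. It is nonzero and stable under $\Gh$, so $I=\bigoplus_hI_0h$ for a nonzero $G$-stable ideal $I_0$ of $A$ with $\codim I_0/I_0^2\geqslant3$.

Put $Y=A/I_0$. Then $\Tor^A_i(Y,Y)$ has codimension at least $3$ for every odd $i$, and therefore
\[
H_Y\leqslant\sum_i(-1)^iH_{\Tor_i^A(Y,Y)}+O_3=H_Y^2/H_A+O_3.
\]
This rules out $\codim Y=1$ and $\codim Y=2$, so $I\equiv T$. Every admissible product involves $P_\chi$ or $P_\psi$, and hence $I\subseteq P_\chi+P_\psi$.
\end{proof}

If $Z$ is a right $C_\chi$-module, then $Z\Lt C_\psi=Z\Lt_{C_\chi}(C_\chi\Lt C_\psi)$. So (\ref{commute}) and Proposition \ref{disjoint} give
\begin{equation}\label{rules}
Z\Lt C_\chi\simeq Z,\qquad Z\Lt C_\psi\simeq0\quad\text{for }\psi\in\chi\langle\nu\rangle\setminus\{\chi,\chi\nu\}.
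\end{equation}
In the same way, $C_\chi\Lt X\simeq X$ for a bimodule $X$ with $P_\chi X=0$.

\section{Algebras with the Bogomolov property}\label{bogsec}

We now define the Bogomolov property precisely and prove Proposition \ref{introbog}. For a nonzero right ideal $K$ of $A$, define its Chern numbers by
\[
\log(H_K/H_A)=-c_1(K)s-c_2(K)s^2+O(s^3).
\]
Equivalently,
\begin{equation}\label{chern}
H_{A/K}/H_A=c_1(K)s+\big(c_2(K)-\tfrac12c_1(K)^2\big)s^2+O(s^3).
\end{equation}
Thus $c_1(fA)=\deg f$ and $c_2(fA)=0$. If $K\subseteq K'$ and $\codim K'/K\geqslant2$, then $c_2(K)=c_2(K')+m_2(K'/K)$. Consider the condition
\begin{equation}\label{B}
c_2(K)>0,\quad\text{or}\quad K\subseteq fA\text{ for a homogeneous }f\text{ with }\codim fA/K\geqslant3.\tag{B}
\end{equation}
We say that $A$ has the \emph{Bogomolov property} if every nonzero right ideal satisfies (\ref{B}). For a polynomial ring one takes $f$ to be the greatest common divisor of $K$. For noncommutative projective planes, the inequality is familiar from the study of ideal classes \cite{DV,NS}.

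By a \emph{filtration} of $A$ we mean a multiplicative, increasing $\mathbb Z$-filtration by graded subspaces $F_i$, with $1\in F_0$, which is exhaustive and separated in each degree. We grade $\gr A$ by the original degree, so that $H_{\gr A}=H_A$.

\begin{lem}\label{lift}
Suppose that $A$ has a filtration for which $\bar A=\gr A$ is regular. If $K$ is a nonzero right ideal such that $\gr K$ satisfies {\normalfont(\ref{B})} in $\bar A$, then $K$ satisfies {\normalfont(\ref{B})}.
\end{lem}
\begin{proof}
The Hilbert series of $K$ and $\gr K$ agree. So we may assume that $\gr K\subseteq f\bar A$, with quotient of codimension at least $3$. Then $\Ext^1_{\bar A}(\gr K,\bar A)=0$, and there is a nonzero map $\gr K\to\bar A$ of degree $-\deg f$.

Let $\tilde A=\bigoplus_iF_i\tau^i$ be the Rees algebra, and let $\tilde K$ be the Rees module of $K$. In each degree, both are finitely generated free graded $\Bbbk[\tau]$-modules. By Nakayama's Lemma, a minimal resolution of $\gr K$ lifts to a resolution of $\tilde K$. So $E=\Ext^1_{\tilde A}(\tilde K,\tilde A)$ is a finitely generated graded $\Bbbk[\tau]$-module in each degree, and there is an exact sequence
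\[
\Hom_{\tilde A}(\tilde K,\tilde A)\longrightarrow\Hom_{\bar A}(\gr K,\bar A)\longrightarrow E\xrightarrow{\ \tau\ }E\longrightarrow0.
\]
Hence $E=0$ and the first map is surjective. Setting $\tau=1$ in a bihomogeneous lift, we obtain a nonzero map $\phi:K\to A$ of degree $-\deg f$.

As $A$ is an Ore domain, $\phi$ is injective, and comparing Hilbert series gives $\codim A/\phi(K)\geqslant3$. So $\phi^{-1}:\phi(K)\to A$ extends to $A$, where it is left multiplication by some $f'$. Then $K\subseteq f'A$, and the quotient is a shift of $A/\phi(K)$.
\end{proof}

\begin{prop}\label{bog}
A regular algebra $A$ has the Bogomolov property in each of the following cases, where $A'$ is a regular algebra with the Bogomolov property:
\begin{enumerate}[{\normalfont(1)}]
\item $A$ has global dimension at most $3$;
\item $\gr A\cong A'$ for some filtration of $A$;
\item $A=A'[x;\sigma,\partial]$ is a graded Ore extension, with $\sigma$ an automorphism;
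\item $A/xA\cong A'$ for a nonzero homogeneous normal element $x$ of positive degree.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $\codim K^{**}/K\geqslant2$, it is enough to show that $c_2(K)>0$ when $K$ is reflexive and not principal. Such a $K$ has a minimal resolution
\[
0\longrightarrow\bigoplus_{i=1}^kA(-b_i)\longrightarrow\bigoplus_{i=0}^kA(-a_i)\longrightarrow K\longrightarrow0,
\]
where $k\geqslant1$ and both sequences of degrees are nondecreasing. If $b_i\leqslant a_i$ for some $i\geqslant1$, then the first $i$ relations involve only the first $i$ generators. These generators would then be torsion, which is impossible. So $b_i>a_i$. Shifting degrees does not change $c_2$, so we may assume that $a_0=0$. Then
\[
2c_2(K)=\Big(\sum_{i=1}^k(b_i-a_i)\Big)^2+\sum_{i=1}^k(b_i^2-a_i^2)>0.
\]

(2) This follows from Lemma \ref{lift}.

(3) Filter by degree in $x$. Then $\bar A=A'[x;\sigma]$, which is regular \cite{LS}, and $\gr K=\bigoplus_kI_kx^k$ for an ascending chain of right ideals $I_k$ of $A'$. Let $I$ be their union, let $k_0$ be least with $I_{k_0}\neq0$, and put $K'=\bigoplus_{k\geqslant k_0}Ix^k$. The quotient $K'/\gr K$ is a finite sum of torsion $A'$-modules, so it has codimension at least $2$ over $\bar A$. Thus
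\[
c_2(\gr K)=c_2(I)+m_2(K'/\gr K).
\]
If this is not positive, then both terms vanish. In that case $I\subseteq fA'$ and $\gr K\subseteq fx^{k_0}\bar A$ for some $f$, with quotients of codimension at least $3$. Now apply Lemma \ref{lift}.

(4) For the $x$-adic filtration we have $\gr A\cong A'[x;\sigma]$, so (3) and (2) apply.
\end{proof}

\section{The classification of quasi-reflections}\label{classsec}

We return to the notation of Section \ref{primesec}, and assume that $A$ has the Bogomolov property. The plan is to bound the intersections of the primes $P_\chi$ from above by Euler characteristics, and from below by (\ref{B}). The two bounds leave only the possibilities in Theorem \ref{introclass}.

\begin{lem}\label{principal}
We have $P_{\Gh}=zT=Tz$, where $z\in A$ is a normal eigenvector of degree $\delta$.
\end{lem}
\begin{proof}
Since $P_{\Gh}$ is stable under $\Gh$, it equals $\bigoplus_hIh$ for a $G$-stable ideal $I$ of $A$. This ideal is reflexive, because $A/I$ embeds in $\bigoplus_\chi C_\chi$. As $A$ is a maximal order, $\End_A(I)=A$. Lemmas \ref{tor} and \ref{euler}, applied over $A$, therefore show that $p=H_I/H_A$ satisfies $p(t)p(t^{-1})=1+O(s^3)$. That is, $c_2(I)=0$.

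By (\ref{B}) and reflexivity, $I=zA$ for some homogeneous $z$, which is an eigenvector since $I$ is $G$-stable. The inclusion $Az\subseteq zA$ is an equality by Hilbert series. Finally, $r\deg z=m_1(T/P_{\Gh})=r\delta$.
\end{proof}

We say that an ideal $I$ \emph{kills} a right module $Z$ if $ZI\simeq0$. Up to $\simeq$, we may then assume that $ZI=0$.

\begin{lem}\label{triple}
Let $Z$ be a right module of codimension exactly $2$ which is killed by $P_\chi$.
\begin{enumerate}[{\normalfont(1)}]
\item If $\phi$ is not in the cycle of $\chi$, then $P_\chi$ kills the homology of $Z\Lt C_\phi$.
\item $Z\Lt C_{\chi\nu}\simeq Z'[1]$, where $Z'$ has codimension exactly $2$.
\item $Z$ is not killed by three of the primes $P_\phi$ lying in three different cycles.
\end{enumerate}
\end{lem}
\begin{proof}
Recall from Lemma \ref{tor} that $\Tor_i(Z,C_\phi)\simeq0$ for all $\phi$ and all $i\geqslant2$.

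(1) The claim is clear for $\Tor_0$. The module $\Tor_1(Z,C_\phi)$ embeds in $Z\otimes P_\phi$, which is killed by $P_\chi$ because $P_\phi P_\chi\equiv P_\chi P_\phi$.

(2) We have $Z\otimes C_{\chi\nu}\simeq0$ by Proposition \ref{disjoint}, so we must show that $Z'=\Tor_1(Z,C_{\chi\nu})\not\simeq0$. Let $S_1,\dots,S_b$ be the cycles, with $\chi\in S_1$. By Proposition \ref{disjoint}, $T/P_{S_1}\simeq\bigoplus_{\phi\in S_1}C_\phi$. So (\ref{rules}) gives
\[
Z'\simeq\Tor_1(Z,T/P_{S_1})=Z\otimes P_{S_1}.
\]
If $S$ and $S'$ are disjoint unions of cycles, then $P_{S\cup S'}/P_SP_{S'}=\Tor_1(T/P_S,T/P_{S'})$ has codimension at least $2$, by Lemma \ref{links}(1). Hence $P_{S_1}\cdots P_{S_b}\equiv Tz$ by Lemmas \ref{products} and \ref{principal}. If $Z'\simeq0$, it follows that $Z\otimes Tz\simeq0$. But this is a shift of $Z$ as a graded vector space.

(3) Suppose that $P_{\chi_1},P_{\chi_2},P_{\chi_3}$ are such primes. Three applications of (1) and (2) give
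\[
Z\Lt C_{\chi_1\nu}\Lt C_{\chi_2\nu}\Lt C_{\chi_3\nu}\simeq Z'[3],
\]
where $Z'$ has codimension $2$ and is killed by each $P_{\chi_i\nu}$. Put $X=T/\sum_iP_{\chi_i\nu}$. Since $C_{\chi_i\nu}\Lt X\simeq X$ for each $i$, we obtain $Z\Lt X\simeq Z'\Lt X[3]$. Thus $\Tor_3(Z,X)\simeq Z'$, contrary to Lemma \ref{tor}.
\end{proof}

Say that $\chi$ and $\psi$ \emph{meet} if $T/(P_\chi+P_\psi)$ has codimension exactly $2$. By Proposition \ref{disjoint}, they then lie in different cycles.

\begin{lem}\label{edges}
Suppose that $\chi$ and $\psi$ meet. Put $X=T/(P_\chi+P_\psi)$, and $f(\theta)=m_2(\langle X^\theta,X\rangle)$ for $\theta\in\Gh$. Then
\[
f(1)=m_2(X)>0,\qquad f(\theta\nu)=f(\theta),\qquad\sum_\theta f(\theta)=0.
\]
Moreover, $\rho=\psi\chi^{-1}$ has order $4$ and $\rho^2=\nu$.
\end{lem}
\begin{proof}
We have $X\simeq C_\chi\Lt C_\psi\simeq C_\psi\Lt C_\chi$. So $X\Lt X\simeq X$ by (\ref{rules}), which gives the value of $f(1)$. Let $\alpha_X(h)$ and $\beta_X(h)$ be the right and left traces on $X$; both are $O_2$. By Lemma \ref{euler},
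\begin{equation}\label{fsum}
f(\theta)=\frac1r\sum_h\theta(h)\,m_2\Big(\frac{\alpha_X(h)\beta_X(h)}{\Tr_A(h)}\Big).
\end{equation}
The identity and the quasi-reflections contribute nothing to this sum. By Lemma \ref{links}(2), only elements $h\neq1$ with $\nu(h)=1$ remain. This proves the other two identities.

If $\nu$ had order at least $3$, then (\ref{rules}) would give $X^\nu\Lt C_\chi\simeq0$, and so $f(\nu)=0$. Hence $\nu$ has order $2$.

Since the values of $f$ sum to zero, there is some $\theta\notin\langle\nu\rangle$ with $f(\theta)\neq0$. Then $X^\theta\Lt C_\chi\not\simeq0$. The module $X^\theta$ is killed by $P_{\chi\theta}$ and $P_{\psi\theta}$, so by Lemma \ref{triple}(1) and (3), $\chi$ lies in the cycle of $\chi\theta$ or of $\psi\theta$. Only the second is possible. In the same way, $\psi$ lies in the cycle of $\chi\theta$. Thus $\rho^2\in\langle\nu\rangle$, while $\rho\notin\langle\nu\rangle$. As $\nu$ is the only element of order $2$ in the cyclic group $\Gh$, we conclude that $\rho^2=\nu$.
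\end{proof}

\begin{lem}\label{bezout}
In the situation of Lemma {\normalfont\ref{edges}}, if $r=4$ then $m_2(X)=\delta^2/4$.
\end{lem}
\begin{proof}
Write $C_i=C_{\rho^i}$ and $x=m_2(X)$, and assume as we may that $\chi=1$. Lemma \ref{edges} gives $f(\rho^{-1})=-x$. Now
\[
X\Lt C_0\simeq X\qquad\text{and}\qquad X\Lt C_2\simeq X\Lt C_1\Lt C_2\simeq X\Lt X^\rho.
\]
Therefore $m_2(\langle X,C_0\oplus C_2\rangle)=x+f(\rho^{-1})=0$. On the other hand, Lemma \ref{euler} gives
\[
2\langle X,C_0\oplus C_2\rangle=\frac{H_XH_C}{H_A}+\alpha_X(g^2)\,\frac{\beta(g^2)}{\Tr_A(g^2)},
\]
and the first term on the right is $O_3$.

Only $h=g^2$ contributes to (\ref{fsum}). Since $f(1)\neq0$ and $\beta_X(g^2)/\Tr_A(g^2)$ is a Laurent polynomial, we have $m_2(\alpha_X(g^2))\neq0$. It follows that the Laurent polynomial $\beta(g^2)/\Tr_A(g^2)$ vanishes at $t=1$. Also $\alpha(g^2)=O_2$ by Lemma \ref{links}(3), and so $E(g^2)=O_3$. By (\ref{commute}) and (\ref{fourier}),
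\[
2x=m_2(\langle C_0,C_1\oplus C_3\rangle)=\tfrac12m_2\big(E(1)-E(g^2)\big)=\tfrac12\delta^2.\qedhere
\]
\end{proof}

We can now prove the classification. The first use of (\ref{B}) below plays the role of Hartshorne's connectedness theorem \cite{Ha}.

\begin{thm}\label{classification}
With $R=A^{\langle g\rangle}$, one of the following holds:
\begin{enumerate}[{\normalfont(1)}]
\item $A=\bigoplus_{i=0}^{r-1}z^iR$; or
\item $r=4$ and $A=R\oplus uR\oplus vR\oplus u^2R$, where $u,v$ are homogeneous eigenvectors with eigenvalues $\pm\sqrt{-1}$, and $u^2=v^2=z$.
\end{enumerate}
\end{thm}
\begin{proof}
Identify $eT=eA$ with $A$. Then $eP_S$ becomes a $G$-stable right ideal $K_S$, with $c_1(K_S)=\delta_S:=\sum_{\chi\in S}\delta_\chi$, and $K_{\Gh}=zA$. The module $A/K_S$ has no nonzero submodule of codimension at least $2$. So (\ref{B}) says that $c_2(K_S)\geqslant0$, with equality only if $K_S$ is principal. Also, $K_\chi=A$ if $\delta_\chi=0$.

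Let $A_\theta$ be the eigenspace of $A$ with character $\theta$. Each $A_\theta$ is nonzero, since $A$ is a domain on which $G$ acts faithfully. If $\delta_{\chi\theta^{-1}}=0$, then $e\in P_{\chi\theta^{-1}}$, and so $e_{\theta^{-1}}\in P_\chi$. As $eA_\theta=A_\theta e_{\theta^{-1}}$, we obtain
\begin{equation}\label{eigen}
A_\theta\subseteq K_\chi\qquad\text{whenever }\delta_{\chi\theta^{-1}}=0.
\end{equation}

Given a partition $\Gh=S_1\sqcup\dots\sqcup S_k$, let $Y$ be the cokernel of the embedding $A/zA\to\bigoplus_iA/K_{S_i}$. By (\ref{chern}),
\begin{equation}\label{sumrule}
m_2(Y)=\sum_ic_2(K_{S_i})+\sum_{i<j}\delta_{S_i}\delta_{S_j}.
\end{equation}
Suppose that $k=2$ and that no element of $S_1$ meets an element of $S_2$. Then $P_{S_1}+P_{S_2}\equiv T$, so $m_2(Y)=0$, and hence $\delta_{S_1}\delta_{S_2}=0$. Thus, in the graph on $\Gh$ whose edges are the pairs which meet, all the vertices with $\delta_\chi\neq0$ lie in one connected component.

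\emph{Case 1: no two characters meet.} Then $\delta_\chi\neq0$ for exactly one $\chi$, and for this $\chi$ we have $K_\chi=K_{\Gh}=zA$. Let $\lambda$ be the character of $z$. By (\ref{eigen}), $A_\theta=zA_{\theta\lambda^{-1}}$ for all $\theta\neq1$. Since $A_\theta\neq0$ and $\deg z>0$, iterating this equation must lead to the trivial character. So $\lambda$ generates $\Gh$, and (1) holds.

\emph{Case 2: two characters meet.} Take $\rho$ and $X$ as in Lemma \ref{edges}. The components of the graph are the cosets of $\langle\rho\rangle$, and each is a union of cycles. By Lemma \ref{links}(3), every cycle contains a vertex with $\delta_\chi\neq0$. Hence $\Gh=\langle\rho\rangle$ and $r=4$.

Use the subscript $i$ for $\rho^i$, and apply (\ref{sumrule}) to the partition into singletons. By Proposition \ref{disjoint}, $T/P_{\{0,2\}}\simeq C_0\oplus C_2$ and $T/P_{\{1,3\}}\simeq C_1\oplus C_3$. Therefore
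\[
Y\simeq e\big(T/P_{\{0,2\}}\otimes T/P_{\{1,3\}}\big)\simeq\bigoplus_\theta eX^\theta,
\]
and so $m_2(Y)=m_2(X)=\delta^2/4$ by Lemma \ref{bezout}. Since $\delta_0+\delta_2=\delta_1+\delta_3=\delta/2$, equation (\ref{sumrule}) becomes
\[
\sum_{i=0}^3c_2(K_i)+\delta_0\delta_2+\delta_1\delta_3=0.
\]
Every term is nonnegative, so every term vanishes. After replacing $P$ by a translate, we have $\delta_2=\delta_3=0$. Moreover $K_0=uA$ and $K_1=vA$ for eigenvectors $u,v$ of degree $\delta/2$, and $uA\cap vA=zA$. By (\ref{eigen}),
\[
A_\rho+A_{\rho^2}\subseteq uA,\qquad A_{\rho^3}+A_{\rho^2}\subseteq vA.
\]
As $\deg u<\deg z$, we have $u\notin vA$, so the character of $u$ is $1$ or $\rho$. It is not $1$, since that would give $A_\rho=uA_\rho$. So $u\in A_\rho$, and similarly $v\in A_{\rho^3}$. It follows that $A_\rho=uR$, $A_{\rho^3}=vR$ and $A_{\rho^2}=u^2R$. Finally, $u^2$ and $v^2$ lie in $zA$ and have degree $\delta$, so after rescaling $u$ and $v$ both equal $z$.
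\end{proof}

\begin{example}
Let $A=\Bbbk\langle u,v\rangle/\langle u^2-v^2\rangle$, with $g\cdot u=\sqrt{-1}\,u$ and $g\cdot v=-\sqrt{-1}\,v$. This is the mystic reflection of \cite{KKZ1}, and $R=\Bbbk[uv,vu]$. Here $\delta=2$, each $P_\chi$ is generated by two of the four idempotents $e_\psi$, and $X=\Bbbk$. So $m_2(X)=1$, in agreement with Lemma \ref{bezout}.
\end{example}

\section{The theorems of Shephard--Todd--Chevalley and Auslander}\label{mainsec}

Let $G$ again be arbitrary. To pass from cyclic groups to all groups we use Chevalley's lowest degree argument \cite{Ch}, in the homological form of \cite{Sm}.

\begin{lem}\label{free}
If $A$ has the Bogomolov property and $G$ is generated by quasi-reflections, then $R=A^G$ is regular of dimension $d$, and $A$ is a free $R$-module on both sides.
\end{lem}
\begin{proof}
Let $g\in G$ be a quasi-reflection and put $S=A^{\langle g\rangle}$. By Theorem \ref{classification}, $A=S\oplus\bigoplus_if_iS$, where the $f_i$ have positive degree. This is a decomposition of right $R$-modules, so
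\[
\Tor_1^R(A,\Bbbk)=\Tor_1^R(S,\Bbbk)\oplus\bigoplus_i\Tor_1^R(S,\Bbbk)(-\deg f_i).
\]
If this space is nonzero, then its lowest degree component lies in the first summand, on which $g$ acts trivially. That component is therefore fixed by $G$. But $\Tor_1^R(A,\Bbbk)^G=\Tor_1^R(R,\Bbbk)=0$. Hence $A_R$ is free. By \cite[Lemma 1.10]{KKZ1}, applied on each side, the noetherian ring $R$ has global dimension $d$ and ${}_RA$ is also free.

For a right $R$-module $M$, freeness gives
\[
\Ext^i_A(M\otimes_RA,A)\cong A\otimes_R\Ext^i_R(M,R),
\]
and similarly on the left. So induction from $R$ to $A$ preserves grade. It also preserves inclusions and GK dimension. Thus $R$ inherits the Auslander and Cohen--Macaulay conditions.
\end{proof}

\begin{thm}\label{main}
Suppose that $A$ has the Bogomolov property.
\begin{enumerate}[{\normalfont(1)}]
\item $A^G$ has finite global dimension if and only if $G$ is generated by quasi-reflections, and in this case $A^G$ is regular.
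\item The Auslander map is an isomorphism if and only if $G$ is small.
\item $A^G$ is a maximal order, and $\End_{A^G}(A)$ has global dimension $d$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $R=A^G$, and let $W$ be the normal subgroup of $G$ generated by its quasi-reflections.

(1) One direction is Lemma \ref{free}; for the other, compare \cite[Proposition 1.5]{KKZ2}. If $R$ has finite global dimension, then $A_R$ is free by \cite[Lemma 1.10]{KKZ1}. So is its summand $A^W$, say with a basis in degrees $d_1,\dots,d_k$. Molien's formula gives
\[
|G|H_R-|W|H_{A^W}=\sum_{h\notin W}\Tr_A(h)=O_2.
\]
Hence $\sum_it^{d_i}=[G:W]+O(s^2)$, so that $k=[G:W]$ and all the $d_i$ are zero. Since $A^W$ is connected, $G=W$.

(2) If $G$ is small, the map is an isomorphism by \cite[Corollary 3.9]{LZ}, or by Corollary \ref{deform}. If $G$ contains a quasi-reflection, write $A=S\oplus\bigoplus_if_iS$ as in the proof of Lemma \ref{free}. Projecting onto $f_1S$ and cancelling $f_1$ defines a nonzero right $R$-linear endomorphism of $A$ of negative degree. It cannot come from $A\hash G$.

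(3) The algebra $A^W$ is regular by Lemma \ref{free}. For $h\notin W$,
\[
\Tr_{A^W}(h)=\frac1{|W|}\sum_{w\in W}\Tr_A(hw)=O_2.
\]
So $G/W$ acts faithfully on $A^W$ as a small group. By Corollary \ref{deform}, $R$ is a maximal order and $\End_R(A^W)\cong A^W\hash(G/W)$, which has global dimension $d$. As $A$ is free of finite rank over $A^W$, the ring $\End_R(A)$ is a matrix ring over $\End_R(A^W)$.
\end{proof}

\end{document}
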